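\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{Almost all cubic bipartite graphs have list packing number four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was asked at the 32nd Workshop on Cycles and Colourings whether every cubic bipartite graph
has three pairwise disjoint colorings from any lists of size three.  We show that the answer is negative,
and that almost all cubic bipartite graphs are counterexamples.  Our lists use five colors in total,
which is the smallest possible number.  We conjecture that every cubic bipartite graph of large girth is a counterexample.
\end{abstract}

When a graph can be colored from its lists, one may ask for several such colorings that have nothing in common.
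Two colorings are \emph{disjoint} if they differ at every vertex.  For an assignment $L$ of lists of size $k$,
an \emph{$L$-packing} consists of $k$ pairwise disjoint proper $L$-colorings.  The \emph{list packing number} of a graph,
introduced by Cambie, Cames van Batenburg, Davies, and Kang~\cite{packing}, is the smallest $k$ such that an $L$-packing exists
for every assignment $L$ of lists of size $k$.  For example, this number is at most four for graphs of maximum
degree three~\cite{bounded} and for triangle-free planar graphs~\cite{arboricity}.

Cambie, Cames van Batenburg, and Zhu~\cite{planar} showed that large girth does not suffice to bring it down to three, even for planar graphs.
Cubic bipartite graphs might be expected to behave better.  They are 3-choosable~\cite{ert}, and the problem collection of the
32nd Workshop on Cycles and Colourings~\cite{problems} reports an unpublished result that they have two disjoint colorings from any lists of size three.
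The same collection asks, right after Problem~2.4, whether they always have three.  We show that they almost never do.
Let $G_n$ denote a uniformly random cubic bipartite graph with $n$ labeled vertices in each part.

\begin{theorem}\label{thm-main}
With probability tending to $1$ as $n\to\infty$, there exists an assignment $L$ of 3-element subsets of $\{1,\ldots,5\}$ to the vertices of $G_n$
such that $G_n$ has no $L$-packing.  In particular, there exist cubic bipartite graphs of arbitrarily large girth with such a list assignment.
\end{theorem}

Cubic graphs are not 2-choosable~\cite{ert}, and thus by the upper bound of~\cite{bounded}, these graphs have list packing number exactly four.
We also give an explicit counterexample, whose verification does not rely on any other results, and we show that four colors would not be enough
(Lemma~\ref{lemma-four}).  Our examples are not planar, and we do not settle the corresponding question for cubic bipartite planar graphs.
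On the other hand, randomness only serves to connect a few cycles in a prescribed way, and we expect that large girth can replace it.

\begin{conjecture}
There exists an integer $g$ such that every cubic bipartite graph of girth at least $g$ has list packing number four.
\end{conjecture}

\section{The construction}

From now on, all lists have size three.  By a \emph{triple} we mean an ordered triple of distinct colors, and we write $abc$ for $(a,b,c)$.
Given an $L$-packing $(\varphi_1,\varphi_2,\varphi_3)$ and a vertex $v$, let $\pi(v)=(\varphi_1(v),\varphi_2(v),\varphi_3(v))$.
This triple is an ordering of $L(v)$, and the triples of adjacent vertices differ in all three positions.
A triple is \emph{positive at $v$} if it is a cyclic shift of $\pi(v)$.  Hence, if $L(v)=\{a,b,c\}$, then exactly one of $abc$ and $bac$ is positive at $v$.

Suppose that a triple $t$ and a list $T$ have exactly two colors in common.  The \emph{flip of $t$ to $T$} is the ordering of $T$ obtained from $t$ by
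exchanging the two common colors and replacing the remaining one.  For example, the flip of $abc$ to $\{a,b,d\}$ is $bad$, and the flip of $bad$ to $\{a,b,c\}$ is $abc$.
Part (a) of the following lemma is a standard parity observation; see~\cite{bounded,planar} for earlier arguments of this kind.

\begin{lemma}\label{lemma-edge}
Consider an $L$-packing of a graph and an edge $uv$.
\begin{itemize}
\item[(a)] If $L(u)=L(v)$, then the same triples are positive at $u$ and at $v$.
\item[(b)] If $|L(u)\cap L(v)|=2$ and the flip $t$ of $\pi(u)$ to $L(v)$ is positive at $v$, then $\pi(v)=t$.
\end{itemize}
\end{lemma}
\begin{proof}
The claim (a) holds since the only permutations of three elements with no fixed point are the two 3-cycles.
For the claim (b), note that renumbering the three colorings cyclically does not affect positivity, and it shifts $\pi(u)$, $\pi(v)$, and $t$ in the same way.
Hence, we can assume that $\pi(u)=abc$ and $L(v)=\{a,b,d\}$.  Then $t=bad$, and $\pi(v)$ is one of $bad$, $adb$, and $dba$.
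The last two agree with $abc$ in the first and in the second position, respectively.
\end{proof}

Let us fix an even integer $\ell\ge 10$.  A \emph{pattern} is one of the following 240 sequences $t_1,\ldots,t_\ell$ of triples.
\begin{itemize}
\item For any distinct $a,b,c,d\in\{1,\ldots,5\}$, the pattern $S(a,b,c,d)$ starts with the pair $abc$, $cda$ written $(\ell-2)/2$ times, and ends with
$$bad,\quad abc.$$
\item The pattern $R(1,2,3,4,5)$ starts with the pair $123$, $341$ written $(\ell-8)/2$ times, and ends with
$$514,\quad 241,\quad 423,\quad 245,\quad 512,\quad 235,\quad 453,\quad 135.$$
For any ordering $a_1,\ldots,a_5$ of $\{1,\ldots,5\}$, the pattern $R(a_1,\ldots,a_5)$ is obtained from it by replacing each color $i$ by $a_i$.
\end{itemize}
By inspection, in every pattern and for every $i<\ell$, the triples $t_i$ and $t_{i+1}$ have exactly two colors in common, and $t_{i+1}$ is the flip of $t_i$ to the set of colors of $t_{i+1}$.
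Moreover, every term of $S(a,b,c,d)$ is a cyclic shift of $abc$, $acd$, or $adb$, and every term of $R(a_1,\ldots,a_5)$ is a cyclic shift of a triple $a_ia_ja_k$ with $i<j<k$.

A cycle $v_1v_2\ldots v_\ell$ \emph{follows} a pattern $t_1,\ldots,t_\ell$ if $L(v_i)$ is the set of colors of $t_i$ for every $i$.

\begin{lemma}\label{lemma-cycle}
Suppose that a cycle $v_1v_2\ldots v_\ell$ follows a pattern $t_1,\ldots,t_\ell$.  Then for every $L$-packing, there exists $i$ such that $t_i$ is not positive at $v_i$.
\end{lemma}
\begin{proof}
Suppose for a contradiction that $t_i$ is positive at $v_i$ for every $i$.  After renumbering the colorings cyclically, we have $\pi(v_1)=t_1$.
Applying Lemma~\ref{lemma-edge}(b) to the edges $v_1v_2$, \ldots, $v_{\ell-1}v_\ell$ in turn, we obtain $\pi(v_i)=t_i$ for every $i$.

For the pattern $S(a,b,c,d)$, this gives $\pi(v_\ell)=abc=\pi(v_1)$, which is impossible since $v_\ell$ and $v_1$ are adjacent.
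For the pattern $R(a_1,\ldots,a_5)$, the flip of $\pi(v_\ell)=a_1a_3a_5$ to $L(v_1)=\{a_1,a_2,a_3\}$ is $a_3a_1a_2$.  This triple is positive at $v_1$,
and thus Lemma~\ref{lemma-edge}(b) implies $\pi(v_1)=a_3a_1a_2$.  However, $\pi(v_1)=a_1a_2a_3$.
\end{proof}

Next, we make the positivity of a triple independent of the vertex.  The patterns of the first kind then force the five colors into a cyclic order,
and the patterns of the second kind exclude every cyclic order.

\begin{lemma}\label{lemma-nopack}
Let $G$ be a graph with a list assignment $L$.  Suppose that for each 3-element set $T\subset\{1,\ldots,5\}$, the graph $G$ has a connected subgraph $H_T$ all of whose vertices have the list $T$,
and that each pattern is followed by a cycle of $G$ whose vertices belong to $\bigcup_T V(H_T)$.  Then $G$ has no $L$-packing.
\end{lemma}
\begin{proof}
Consider an $L$-packing.  By Lemma~\ref{lemma-edge}(a), the same triples are positive at all vertices of $H_T$; let us simply call them \emph{positive}.
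Thus, for any distinct $a,b,c\in\{1,\ldots,5\}$, exactly one of $abc$ and $bac$ is positive, and positivity is preserved by cyclic shifts.
By Lemma~\ref{lemma-cycle} for the pattern $S(a,b,c,d)$,
\begin{equation}\label{eq-star}
\text{there are no distinct $a$, $b$, $c$, $d$ such that $abc$, $acd$, $adb$ are all positive.}
\end{equation}
Consider the tournament on $\{1,2,3,4\}$ with an arc from $b$ to $c$ whenever $5bc$ is positive.  By (\ref{eq-star}) with $a=5$, it has no directed triangle, and so it is transitive.
Hence, there is an ordering $a_1,\ldots,a_5$ of the colors such that $a_5=5$ and $a_ia_ja_5$ is positive for all $i<j\le 4$.

Let $i<j<k\le 4$.  The triples $a_ja_ka_5$ and $a_ja_5a_i$ are positive, the latter being a cyclic shift of $a_ia_ja_5$.
By (\ref{eq-star}) with $(a,b,c,d)=(a_j,a_i,a_k,a_5)$, the triple $a_ja_ia_k$ is not positive, and thus $a_ia_ja_k$ is.
We conclude that $a_ia_ja_k$ is positive for all $i<j<k\le 5$.  Then every term of $R(a_1,\ldots,a_5)$ is positive, in contradiction to Lemma~\ref{lemma-cycle}.
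\end{proof}

This already gives an explicit counterexample.  Start with 240 disjoint cycles of length $\ell$, one following each pattern.
For each of the ten lists $T$, add a path on $480\ell$ vertices, all with the list $T$, and fix a bipartition of the resulting disjoint union.
Then join each vertex of the cycles to a vertex in the other part that lies on the path with the same list, using each vertex of the paths at most once.
We obtain a bipartite graph of maximum degree three, which has no $L$-packing by Lemma~\ref{lemma-nopack}.
As long as the graph is not cubic, take two copies of it with the parts exchanged in one of them, and join each vertex of degree less than three to its copy.
After at most two such steps, we have a cubic bipartite graph with no $L$-packing.

Let us also show that the fifth color is needed, regardless of the degrees.

\begin{lemma}\label{lemma-four}
If $G$ is a bipartite graph and all lists are 3-element subsets of $\{1,2,3,4\}$, then $G$ has an $L$-packing.
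\end{lemma}
\begin{proof}
Let $A$ and $B$ be the parts of $G$, and choose $\pi(v)$ according to the following table.
\begin{center}
\begin{tabular}{c|cccc}
$L(v)$&$\{1,2,3\}$&$\{1,2,4\}$&$\{1,3,4\}$&$\{2,3,4\}$\\
\hline
$v\in A$&$231$&$241$&$143$&$243$\\
$v\in B$&$312$&$412$&$314$&$324$
\end{tabular}
\end{center}
The colorings $\varphi_1$, $\varphi_2$, and $\varphi_3$ use on $A$ only the colors of $\{1,2\}$, $\{3,4\}$, and $\{1,3\}$, respectively, and on $B$ only the other two colors.
Hence, they are proper.
\end{proof}

\section{Random graphs}

A \emph{separation} of a graph $G$ is a pair $(X,Y)$ of sets such that $X\cup Y=V(G)$ and no edge joins $X\setminus Y$ to $Y\setminus X$.  Its \emph{order} is $|X\cap Y|$.
We use the following known properties of $G_n$, where ``a.a.s.'' means with probability tending to $1$.
\begin{itemize}
\item[(P1)] For any fixed finite set of even lengths $j\ge 4$, the numbers of $j$-cycles in $G_n$ converge jointly in distribution to independent Poisson variables with means $2^j/j$; see~\cite{short}.
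\item[(P2)] For any fixed $m$, a.a.s.\ no subgraph of $G_n$ with at most $m$ vertices has more edges than vertices.  Indeed, the expected number of such subgraphs in the pairing model is $O(1/n)$; see~\cite{models}.
\item[(P3)] A.a.s., every separation $(X,Y)$ of $G_n$ satisfies
$$\min(|X\setminus Y|,|Y\setminus X|)\le 60|X\cap Y|.$$
\end{itemize}
To see (P3), recall that the second largest eigenvalue $\lambda$ of $G_n$ is a.a.s.\ at most $2\sqrt{2}+o(1)<2.9$, as shown in~\cite{gap}.
By the inequality of Alon and Milman~\cite{am}, every set $W$ of at most $n$ vertices is then left by at least $(3-\lambda)|W|/2\ge |W|/20$ edges.
If $W$ is the smaller of $X\setminus Y$ and $Y\setminus X$, then all these edges end in $X\cap Y$, and so there are at most $3|X\cap Y|$ of them.

A \emph{model of $K_h$} consists of $h$ pairwise disjoint connected subgraphs, any two of which are joined by an edge.
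We need the following two results; the second one is a special case of (5.3) in~\cite{gm13}.

\begin{theorem}[Alon, Seymour, and Thomas~\cite{ast}]\label{thm-sep}
Every $N$-vertex graph with no model of $K_h$ has a separation $(X,Y)$ of order at most $h^{3/2}N^{1/2}$ such that $|X\setminus Y|,|Y\setminus X|\le 2N/3$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{gm13}]\label{thm-link}
Let $Z$ be a set of $z$ vertices of a graph $G$, and let $M_1,\ldots,M_h$ be a model of $K_h$ in $G$, where $h\ge 2z$.
Suppose that there is no separation $(X,Y)$ of order less than $z$ such that $Z\subseteq X$ and $V(M_i)\subseteq Y\setminus X$ for some $i$.
Then for every partition of $Z$ into non-empty sets $Z_1,\ldots,Z_r$, the graph $G$ has pairwise disjoint connected subgraphs $H_1,\ldots,H_r$ such that $V(H_j)\cap Z=Z_j$ for every $j$.
\end{theorem}

Let $\varepsilon>0$.  By (P1), we can fix an even $\ell\ge 10$ such that for all large $n$, the graph $G_n$ has at least 240 cycles of length $\ell$ with probability at least $1-\varepsilon$.
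Let $z=240\ell$ and $h=61z$.  Consider a cubic graph $G$ on $2n$ vertices that has 240 such cycles and satisfies the conclusions of (P2) with $m=h$ and of (P3).
We claim that if $n$ is large enough, then $G$ has a list assignment as in Theorem~\ref{thm-main}.

The 240 cycles are pairwise disjoint by (P2), and thus the set $Z$ of their vertices has size $z$.
If $G$ had no model of $K_h$, then Theorem~\ref{thm-sep} and (P3) would give $2n/3\le 61h^{3/2}(2n)^{1/2}$, which is false for large $n$.
Hence, $G$ has a model $M_1,\ldots,M_h$ of $K_h$.

Let us verify the assumption of Theorem~\ref{thm-link}.  Suppose that $(X,Y)$ is a separation of order less than $z$ such that $Z\subseteq X$ and $V(M_i)\subseteq Y\setminus X$.
Every other subgraph of the model has a vertex adjacent to $M_i$, and this vertex belongs to $Y$.  Therefore, $|Y|\ge 61z$ and $|Y\setminus X|>60z$.
By (P3), we have $|X\setminus Y|<60z$, and so $|X|<h$.  By (P2), each component of $G[X]$ contains at most one cycle.
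Consequently, after deleting the edges of the 240 cycles from $G[X]$, the vertices $v\in Z$ lie in pairwise distinct components $F_v$, and each $F_v$ is a tree.
Each $F_v$ contains a vertex whose degree in $G[X]$ is less than three, namely $v$ if $F_v$ has only one vertex, and a leaf other than $v$ otherwise.
Such a vertex has a neighbor outside of $X$, and thus it belongs to $X\cap Y$.  This gives $|X\cap Y|\ge z$, which is a contradiction.

Now assign lists to $Z$ so that the 240 cycles follow the 240 patterns, and partition $Z$ into ten parts according to the lists.
By Theorem~\ref{thm-link}, there are pairwise disjoint connected subgraphs $H_T$ such that $V(H_T)\cap Z$ is the part with the list $T$.
Give the list $T$ to all vertices of $H_T$, and the list $\{1,2,3\}$ to all remaining vertices of $G$.  By Lemma~\ref{lemma-nopack}, the graph $G$ has no $L$-packing, as claimed.

It follows that $G_n$ has the required list assignment with probability at least $1-\varepsilon-o(1)$, for every $\varepsilon>0$.
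Finally, for any fixed $g$, (P1) implies that the probability that $G_n$ has girth at least $g$ tends to a positive constant.
Hence, for large $n$, some cubic bipartite graph has both properties, and Theorem~\ref{thm-main} follows.

\end{document}
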